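\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}

\def\bF{{\mathbb F}}
\def\cO{{\mathcal O}}
\def\cT{{\mathcal T}}
\def\SL{\mathrm{SL}}
\def\Mat{\mathrm{Mat}}
\def\tr{\mathrm{tr}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title{The Tillich--Z\'emor graphs are Ramanujan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the two matrices defining the Tillich--Z\'emor hash function
generate an arithmetic lattice over the subfield $\bF_2(t^2)$ of $\bF_2(t)$.
It follows that their Cayley digraphs on $\SL_2(\bF_{2^n})$ are Ramanujan for
every modulus, and that hash values become equidistributed at the optimal
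message length $3n+O(\log n)$. We also give an unconditional algorithm which
finds a preimage of length $O(n)$ in expected polynomial time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Given generators of a finite group, it is a basic problem to decide how quickly
their products spread over the group, and how to write a given element as a
short product. For generators coming from arithmetic lattices, automorphic forms
give an optimal answer to the first question (\cite{LPS88, Mor94}). For
generators of thin groups one has the method of Bourgain and Gamburd
(\cite{BG08}), which applies widely but gives spectral gaps far from optimal.

In 1994, Tillich and Z\'emor proposed to hash a binary string by multiplying two
explicit matrices in $\SL_2(\bF_{2^n})$ (\cite{TZ94}). They showed that the hash
values of random strings tend to the uniform distribution, and left open the
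speed of convergence. To our knowledge it has remained unknown whether these
Cayley graphs form a family of expanders, or even whether they all have diameter
$O(n)$. The two matrices generate a subgroup of infinite index in
$\SL_2(\bF_2[t])$, so the problem appears to be one about thin groups.

In this paper we show that this subgroup is arithmetic over a smaller field, and
we use this to solve the problem with the best possible constant.

\subsection{Main results}

We set
\[
M_0=\mat t110,\qquad M_1=\mat{t+1}110
\]
in $\SL_2(\bF_2[t])$, and we denote the group they generate by $\Gamma$. For a
binary word $w=w_1\cdots w_\ell$ of length $|w|=\ell$, we write
$M(w)=M_{w_1}\cdots M_{w_\ell}$.

Throughout the paper, $P\in\bF_2[t]$ is an arbitrary irreducible polynomial of
degree $n\ge2$, and
\[
\bF=\bF_2[t]/(P),\qquad G=\SL_2(\bF),\qquad |G|=2^{3n}-2^n.
\]
The \emph{hash} of $w$ is the image of $M(w)$ in $G$. (The matrices in
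\cite{TZ94} are $M_0M_iM_0^{-1}$, and this conjugation affects none of our
statements.) Our counting function is
\[
N(\ell,g)=\#\{w\in\{0,1\}^\ell \mid M(w)\equiv g \bmod P\}.
\]

\subsubsection*{Equidistribution}

Let $L^2_0(G)$ be the space of complex functions on $G$ with sum zero. The
adjacency operator of the Cayley digraph is
$(\mathsf M\varphi)(g)=\varphi(gM_0)+\varphi(gM_1)$. Our first result says that
this digraph is Ramanujan in the sense of \cite{Par20}:

\begin{theo}\label{theo:I}
Every eigenvalue of $\mathsf M$ on $L^2_0(G)$ has absolute value $0$, $1$, or
$\sqrt2$. Moreover, for every $\ell\ge1$ we have
\[
\sum_{g\in G}\Bigl(N(\ell,g)-\frac{2^\ell}{|G|}\Bigr)^2\le(\ell+1)^2\,2^\ell .
\]
\end{theo}

\begin{rema}
The left side is at least $2^\ell-4^\ell/|G|$, because $N(\ell,g)$ is an
integer. Hence for $\ell\le3n-2$ the bound is sharp up to a factor $O(\ell^2)$.
\end{rema}

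Let $\delta(\ell)$ be the total variation distance between the hash of a random
word of length $\ell$ and the uniform distribution on $G$.

\begin{theo}\label{theo:II}
For every $\ell\ge1$ we have
\[
1-2^{\ell-3n+1}\le\delta(\ell)\le(\ell+1)\,2^{(3n-\ell)/2-1}.
\]
If $\ell\ge6n+2\log_2(\ell+1)$, then every element of $G$ is the hash of a word
of length exactly $\ell$.
\end{theo}

Thus the walk has cutoff at time $3n$ with window $O(\log n)$, and the directed
diameter is at most $6n+O(\log n)$. We do not determine the best constant in the
latter bound.

\subsubsection*{Arithmeticity}

The theorems above rest on the following description of $\Gamma$:

\begin{theo}\label{theo:III}
There is a quaternion division algebra $D\subset\Mat_2(\bF_2(t))$ over
$\bF_2(t^2)$, split at infinity, such that $\Gamma$ embeds in
$D^\times/\bF_2(t^2)^\times$. Its image is a cocompact arithmetic lattice in
$\mathrm{PGL}_2(\bF_2((t^{-2})))$, and the kernel of $\Gamma\to G$ contains a
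congruence subgroup.
\end{theo}

\subsubsection*{Preimages and collisions}

The logarithmic bound on the diameter can be made constructive:

\begin{theo}\label{theo:IV}
There are an absolute constant $C$ and a randomized algorithm with the following
property: given $P$ and $g\in G$, it returns a word of length at most $Cn$ whose
hash is $g$, and its expected running time is polynomial in $n$.
\end{theo}

The arithmetic structure also rules out certain short collisions:

\begin{theo}\label{theo:V}
Let $u\ne w$ be words with the same hash. Assume that each of the two letters
occurs in $u$ and in $w$ the same number of times modulo $2$. Then
$|u|+|w|\ge4n$.
\end{theo}

\begin{rema}
The collisions found in \cite{GIMS11} satisfy this parity condition and have
$|u|+|w|=4n+4$. So Theorem~\ref{theo:V} is sharp up to an additive constant.
\end{rema}

\subsection{History}

The matrices $M(w)$ encode continued fractions over $\bF_2$ whose partial
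quotients are linear. Baum and Sweet characterized the corresponding power
series by a quadratic equation (\cite{BS77}), and the form $\Psi$ of
Section~\ref{sec:group} is a homogeneous version of their equation. Mesirov and
Sweet proved that every irreducible polynomial is the denominator of such a
fraction (\cite{MS87}). Grassl, Ili\'c, Magliveras, and Steinwandt used this
theorem to find collisions (\cite{GIMS11}), so the hash function is no longer
considered secure. Petit and Quisquater then found preimages of length $O(n^2)$
by a heuristic algorithm, and of length $O(n^3)$ by an algorithm which is proved
for a subset of the parameters (\cite{PQ11}). See \cite{PQ13} for a survey.

Regarding expansion, general growth theorems bound the diameter by $n^{O(1)}$
(\cite{Din11}). In positive characteristic, the method of Bourgain and Gamburd
has been applied to restricted families of moduli (\cite{Bra16}). Recently Becker
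and Breuillard explained that their method gives super-strong approximation
modulo primes of prime degree, or modulo most primes (\cite{BB26}). These methods
do not give the Ramanujan bound.

After a change of variable, our algebra $D$ is the one used by Morgenstern for
$q=2$ (\cite{Mor94}). What is new here is that $\Gamma$ lies in it up to scalars,
through the inseparable extension $\bF_2(t)/\bF_2(t^2)$, and contains all of its
integral units. This is analogous to the way anisotropic Hermitian forms produce
badly approximable complex numbers (\cite{Hin19}).

\section{The Tillich--Z\'emor group}\label{sec:group}

\subsection{Notation}

We write
\[
A=\bF_2[t],\quad K=\bF_2(t),\quad A_0=\bF_2[t^2],\quad K_0=\bF_2(t^2),
\quad s=t^2+t.
\]
A prime denotes the derivative with respect to $t$, so $s'=1$. The derivative of
any element of $A$ is a square in $A$. Vectors are columns, and $e_1,e_2$ is the
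standard basis. We use the matrices
\[
U=\mat1101,\quad W=\mat0110,\quad T=\mat1t01,\quad \omega=WU=\mat0111 .
\]
The first three are involutions, $U$ commutes with $T$, and
$\omega^2+\omega+1=0$. The group $H=\langle U,W\rangle$ is $\SL_2(\bF_2)$. We
have $M_0=TW$ and $M_1=UTW$, hence
\begin{equation}\label{eq:generators}
U=M_1M_0^{-1},\qquad W=UM_0^{-1}M_1U.
\end{equation}
In particular $\Gamma$ is generated by $H$ and $T$.

Any $2\times2$ matrix $X$ of determinant $1$ in characteristic $2$ satisfies
\begin{equation}\label{eq:symplectic}
X^{\top}WX=W.
\end{equation}
Since $M_0$ and $M_1$ are symmetric, we have $M(w)^\top=M(\bar w)$, where
$\bar w$ is the reverse of $w$.

\subsection{A quaternion algebra}

We define a derivation of the ring $\Mat_2(K)$ by
\[
\nabla X=sX'+\omega X+X\omega .
\]
Conjugation by $U$ sends $\omega$ to $\omega+1$, and $T=(1+t)+tU$. From this we
obtain
\begin{equation}\label{eq:nabla}
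\nabla\omega=0,\qquad \nabla U=U,\qquad \nabla W=W,\qquad \nabla T=s+t^2U=tT.
\end{equation}
We put $j=sU$, so that $\nabla j=0$ and $j^2=s^2$.

\begin{lemm}\label{lemm:algebra}
The kernel of $\nabla$ is
\[
D=K_0[\omega]\oplus K_0[\omega]j .
\]
It is a quaternion division algebra over $K_0$ whose reduced norm is the
determinant. Every element of $\Gamma$ lies in $K^\times D^\times$.
\end{lemm}

\begin{proof}
Every matrix can be written uniquely as $x+yj$ with $x,y\in K[\omega]$, and
$\nabla(x+yj)=s(x'+y'j)$. This identifies the kernel. It is the cyclic algebra
attached to the extension $K_0[\omega]=\bF_4(t^2)$ and the element $s^2$, and
\[
\det(x+yj)=\mathrm N(x)+s^2\,\mathrm N(y),
\]
where $\mathrm N$ is the norm of this extension. At the prime $t^2$ of $A_0$,
nonzero norms have even valuation, while $s^2=t^2(t^2+1)$ has valuation $1$.
Hence $D$ is a division algebra. Finally we have
\begin{equation}\label{eq:scalars}
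sU=j,\qquad sW=\omega j,\qquad (1+t)T=1+t^2+j,
\end{equation}
which proves the last claim.
\end{proof}

The scalar matrices in $D$ form the field $K_0$, and $\SL_2(K)$ has trivial
center. So we obtain an injective homomorphism $\Gamma\to D^\times/K_0^\times$.

\subsection{The invariant quadric}

Let $\Gamma^*$ be the set of $\gamma\in\SL_2(A)$ such that
$\nabla\gamma=c(\gamma)\gamma$ for some $c(\gamma)\in K$. By the Leibniz rule,
$\Gamma^*$ is a group and $c:\Gamma^*\to(K,+)$ is a homomorphism. It follows from
\eqref{eq:nabla} that $\Gamma\subset\Gamma^*$.

For $v=(x,y)^\top\in A^2$ we put $\partial v=sv'+\omega v$ and
\[
\Psi(x,y)=\det(v,\partial v)=x^2+xy+y^2+s(xy)'=x^2+y^2+(sxy)' .
\]
For $\gamma\in\Gamma^*$ we have
$\partial(\gamma v)=\gamma(\partial v+c(\gamma)v)$. Hence $\Psi$ is invariant
under $\Gamma^*$. Note that $\Psi(e_1)=\Psi(e_2)=1$.

\begin{lemm}\label{lemm:euclid}
Suppose that $\Psi(x,y)=1$ and $\deg x=d>\deg y$. Then the Euclidean algorithm
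produces a word $w$ of length $d$ such that $(x,y)^\top=M(w)e_1$.
\end{lemm}

\begin{proof}
When $d=0$ we have $(x,y)=(1,0)$. Let $d\ge1$. The polynomial
$(sxy)'=x^2+y^2+1$ has degree $2d$, and its degree is at most $d+\deg y+1$. Thus
$\deg y=d-1$. We write $x=(t+i)y+z$ with $i\in\{0,1\}$ and $\deg z<d-1$. Then
$(x,y)^\top=M_i(y,z)^\top$, so $\Psi(y,z)=1$, and we conclude by induction.
\end{proof}

Conversely, for a nonempty word $w$, the entries of $M(w)e_1$ have degrees $|w|$
and $|w|-1$, and the Euclidean algorithm recovers $w$ from them. Hence distinct
words give distinct elements of $\Gamma$.

\begin{prop}\label{prop:full}
We have $\Gamma=\Gamma^*$.
\end{prop}

\begin{proof}
Let $\gamma\in\Gamma^*$ and write $\gamma e_1=(x,y)^\top$, so that
$\Psi(x,y)=1$. After multiplying $\gamma$ on the left by an element of $H$, we
may assume $\deg x>\deg y$. By Lemma~\ref{lemm:euclid}, we may then assume
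$\gamma e_1=e_1$. Now $\gamma e_2=(b,1)^\top$ for some $b\in A$, and the equation
$\Psi(b,1)=1$ reads $b^2=(sb)'$. This forces $\deg b\le1$, that is,
$\gamma\in\langle U,T\rangle$.
\end{proof}

\section{Integral points via a conic bundle}

Viewing $A^2$ as a free $A_0$-module of rank $4$, the equation $\Psi=1$ defines
an affine quadric threefold, and the projection $(x,y)\mapsto x$ fibers it in
conics. For fixed $x$, the equation is affine linear in $y$ over $\bF_2$. In this
section we use this to construct elements of $\Gamma$ with prescribed reduction.

\subsection{The fibers}

For irreducible $x$, the next lemma together with Lemma~\ref{lemm:euclid} is the
theorem of \cite{MS87}. We need it for two prime factors, so we give a proof.

\begin{lemm}\label{lemm:fiber}
Let $x\in A$ be nonconstant, squarefree, and coprime to $s$. Consider the
congruence
\begin{equation}\label{eq:congruence}
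y^2+sx'y+1\equiv0 .
\end{equation}
\begin{enumerate}
\item If $\deg y<\deg x$ and \eqref{eq:congruence} holds modulo $x$, then
$\Psi(x,y)=1$.
\item The number of prime factors of $x$ modulo which \eqref{eq:congruence} has
no solution is even.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) The polynomial $\Psi(x,y)+1$ is a square of degree at most $2\deg x$. It is
divisible by $x$ by assumption, hence by $x^2$. So it equals $\epsilon x^2$ with
$\epsilon\in\bF_2$. Since $x(0)=1$, the value of $\Psi(x,y)$ at $t=0$ is
$1+y(0)+y(0)^2=1$. Thus $\epsilon=0$.

(2) For a nonzero element $b$ of a finite field of characteristic $2$, the
equation $y^2+by+1=0$ is solvable if and only if $1/b$ has absolute trace zero.
The sum of the relevant traces over all prime factors of $x$ is
\[
\sum_{x(z)=0}\frac1{s(z)x'(z)} .
\]
This is the sum of the residues of $dt/(sx)$ at the roots of $x$. The form is
regular at infinity, and its remaining poles $0$ and $1$ both have residue $1$.
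By the residue theorem, the sum vanishes.
\end{proof}

\subsection{Lifting matrices}

We set $m=2n+2\lceil\log_2(n+1)\rceil+2$.

\begin{lemm}\label{lemm:primes}
Among the $2^{m-n}$ polynomials of degree $m$ in a nonzero residue class modulo
$P$, a proportion of at least $1/(2m)$ are irreducible.
\end{lemm}

\begin{proof}
Let $\Lambda$ be the von Mangoldt function of $A$. For a nontrivial character
$\chi$ modulo $P$, Weil's theorem gives
$|\sum_{\deg f=m}\Lambda(f)\chi(f)|\le(n-1)2^{m/2}$; see
\cite[Chapter 4]{Ros02}. For the trivial character the sum is at least $2^m-n$,
which is at least $2^{m-n}(2^n-1)$. Proper prime powers contribute less than
$2\cdot2^{m/2}$ to $\sum_{\deg f=m}\Lambda(f)$. By orthogonality, the number
$\pi$ of irreducible polynomials in our class therefore satisfies
\[
m\pi\ge2^{m-n}-(n+1)2^{m/2}\ge2^{m-n-1}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:lift}
For every $a\in\bF\setminus\{0,1\}$ there is a word of length $n+m$ whose hash
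$X_a$ satisfies $X_ae_1=ae_2$. It can be found in expected polynomial time.
\end{prop}

\begin{proof}
By Lemma~\ref{lemm:primes}, there is an irreducible $h$ of degree $m$ with
\[
sP'h\equiv a+a^{-1}\pmod P,
\]
and random sampling finds one after at most $2m$ trials on average. Let $x=Ph$.
Then $y=a$ solves \eqref{eq:congruence} modulo $P$. By
Lemma~\ref{lemm:fiber}(2), there is also a solution modulo $h$, and we can compute
it by linear algebra over $\bF_2$. The Chinese remainder theorem and
Lemma~\ref{lemm:fiber}(1) give $y\in A$ with
\[
\deg y<\deg x,\qquad y\equiv a \bmod P,\qquad \Psi(x,y)=1.
\]
Lemma~\ref{lemm:euclid} now produces the word.
\end{proof}

We also put $X_1=W$. The idea of reducing to unipotent matrices, as in the next
corollary, appears in \cite{PQ11}.

\begin{coro}\label{coro:product}
Every $g\in G$ is an explicit product of at most five matrices $X_a^{\pm1}$ and a
bounded number of copies of $U$ and $W$. In particular $\Gamma\to G$ is
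surjective.
\end{coro}

\begin{proof}
Since $U=1+e_1e_1^\top W$, equation \eqref{eq:symplectic} gives
\[
X_aUX_a^{-1}=1+(X_ae_1)(X_ae_1)^\top W=\mat10{a^2}1 .
\]
Every element of $\bF$ is a square. So every nontrivial upper unipotent matrix
has the form $WX_aUX_a^{-1}W$.

After replacing $g$ by $Wg$ if necessary, its lower left entry $a$ is nonzero. By
multiplying $X_a$ on both sides by upper unipotent matrices, we can give its two
diagonal entries any values, while its lower left entry remains $a$. These three
entries determine an element of $G$, so we obtain $g$.
\end{proof}

\section{Our set up}

\subsection{The tree}

Let $F_0=\bF_2((t^{-2}))$ and $R_0=\bF_2[[t^{-2}]]$. We regard
$D_\infty=D\otimes_{K_0}F_0$ as a subring of $\Mat_2(\bF_2((t^{-1})))$, and we
consider the order
\[
\cO_\infty=R_0[\omega]\oplus R_0[\omega]\,t^{-2}j
\subset\Mat_2(\bF_2[[t^{-1}]]).
\]
The element $(t^{-2}j)^2=1+t^{-2}$ is a unit, so it is a norm from the unramified
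extension $R_0[\omega]$. Hence $\cO_\infty\cong\Mat_2(R_0)$ and
$D_\infty\cong\Mat_2(F_0)$.

Let $\cT$ be the Bruhat--Tits tree of $D_\infty^\times/F_0^\times$ (see
\cite[Chapter II]{Ser80}). It is $3$-regular. We denote the vertex with
stabilizer $F_0^\times\cO_\infty^\times$ by $o$.

\begin{lemm}\label{lemm:tree}
The map $\gamma\mapsto\gamma o$ identifies $\Gamma/H$ with the set of vertices of
$\cT$. The neighbors of $\gamma o$ are $\gamma\omega^iTo$ for $i=0,1,2$.
\end{lemm}

\begin{proof}
The elements $\omega$ and $t^{-2}j$ are units of $\cO_\infty$, so $H$ fixes $o$.
Conversely, suppose that $\gamma\in\Gamma$ fixes $o$. Then $\gamma=\lambda u$
with $u\in\cO_\infty^\times$ and $\lambda\in\bF_2((t^{-1}))$. Taking determinants
shows that $\lambda$ has valuation zero. So the entries of $\gamma$ lie in
$A\cap\bF_2[[t^{-1}]]=\bF_2$, and $\gamma\in H$.

By \eqref{eq:scalars}, the matrix $T$ acts as
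$t^{-2}(1+t^2+j)\in\cO_\infty$. The determinant of this element is
$t^{-2}+t^{-4}$, which is a uniformizer of $F_0$. Hence $To$ is a neighbor of
$o$. The element $\omega$ has no eigenvalue in the residue field $\bF_2$, so it
permutes the three neighbors of $o$ cyclically. This proves the second claim.
Since $\cT$ is connected, it also shows that $\Gamma$ is transitive on vertices.
\end{proof}

\subsection{Congruence subgroups}

Let $\mathbb A^\infty$ be the ring of finite adeles of $K_0$. For a compact open
subgroup $\mathcal K\subset(D\otimes\mathbb A^\infty)^\times$, the associated
congruence subgroup is
\[
\Delta(\mathcal K)=
\bigl(D^\times\cap(\mathbb A^\infty)^\times\mathcal K\bigr)/K_0^\times .
\]
We use the following theorem, on which \cite{Mor94} is also based:

\begin{theo}[{\cite{JL70, Dri88}}]\label{theo:drinfeld}
The group $\Delta(\mathcal K)$ has finitely many orbits on the vertices of $\cT$.
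Every eigenvalue $\lambda$ of the adjacency operator of $\cT$ on
$\Delta(\mathcal K)$-invariant functions satisfies $\lambda=\pm3$ or
$|\lambda|\le2\sqrt2$.
\end{theo}

We recall how this follows from the cited works. An invariant function extends by
zero to an automorphic form on $D^\times$ with trivial central character. The
one-dimensional automorphic representations give the eigenvalues $\pm3$. The
others transfer to cuspidal representations of $\mathrm{GL}_2$ by the
Jacquet--Langlands correspondence (see also \cite{BR17}), and these are tempered
at unramified places by Drinfeld's theorem.

Let $\cO=A_0[\omega]\oplus A_0[\omega]j\subset\Mat_2(A)$, and let $\widehat\cO$
be its profinite completion. Note that $P^2\in A_0$. We let $\mathcal K_P$ be the
group of elements of $\widehat\cO^\times$ congruent to $1$ modulo
$P^2\widehat\cO$.

\begin{lemm}\label{lemm:congruence}
The group $\Delta(\widehat\cO^\times)$ is contained in $\Gamma$, and
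$\Delta(\mathcal K_P)$ is contained in the kernel of $\Gamma\to G$.
\end{lemm}

\begin{proof}
Since $A_0$ is a principal ideal domain, we have
$(\mathbb A^\infty)^\times=K_0^\times\widehat A_0^\times$. So each element of
$\Delta(\widehat\cO^\times)$ is represented by some $X\in\cO^\times$. We have
$\det X\in A_0^\times=\{1\}$ and $\nabla X=0$. Hence $X\in\Gamma$ by
Proposition~\ref{prop:full}.

For an element of $\Delta(\mathcal K_P)$, we may take
$X\in\widehat A_0^\times\mathcal K_P$, so that $X\in A_0+P^2\cO$. Then the image
of $X$ in $G$ is a scalar matrix, and therefore the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:III}]
The embedding was constructed after Lemma~\ref{lemm:algebra}. By
Lemma~\ref{lemm:tree}, $\Gamma$ acts transitively on the vertices of $\cT$ with
finite stabilizers, so it is a cocompact lattice. Its subgroup
$\Delta(\widehat\cO^\times)$ has finitely many orbits, and thus has finite index.
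The last claim is Lemma~\ref{lemm:congruence}.
\end{proof}

\section{Main results}

For $a\in G$ we write $(R_a\varphi)(g)=\varphi(ga)$, so that $R_aR_b=R_{ab}$. On
$L^2_0(G)$ we consider the operators
\[
\Pi=\frac16\sum_{h\in H}R_h,\qquad \mathsf T=R_T,\qquad
\mathsf B=\mathsf T(3\Pi-1).
\]
Here $\Pi$ is an orthogonal projection and $\mathsf T$ is a self-adjoint
involution.

\subsection{The cubic graph}

\begin{prop}\label{prop:cubic}
The eigenvalues of the self-adjoint operator $3\Pi\mathsf T$ on the image of
$\Pi$ lie in $[-2\sqrt2,2\sqrt2]$.
\end{prop}

\begin{proof}
Let $\varphi$ be a real eigenfunction with eigenvalue $\lambda$. Since $U$
commutes with $T$, we have
\[
\lambda\varphi(g)=\sum_{i=0}^2\varphi(g\omega^iT).
\]
By Lemma~\ref{lemm:tree}, the pullback of $\varphi$ to $\Gamma/H$ is an
eigenfunction of the adjacency operator of $\cT$. It is nonzero by
Corollary~\ref{coro:product}, and it is invariant under $\Delta(\mathcal K_P)$ by
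Lemma~\ref{lemm:congruence}. In view of Theorem~\ref{theo:drinfeld}, it remains
to exclude $\lambda=\pm3$.

In these cases the maximum principle on the connected graph $\cT$ gives
$\varphi(gT)=\pm\varphi(g)$ for all $g$, with the sign of $\lambda$. So $\varphi$
spans a one-dimensional representation of $G$. Since $n\ge2$, the group $G$ is
perfect, and $\varphi$ is constant. This contradicts $\varphi\in L^2_0(G)$.
\end{proof}

\subsection{The directed walk}

The operator $\mathsf B$ plays the role of the non-backtracking operator of the
cubic graph. We analyze it by the block decomposition of Lubetzky and Peres
(\cite{LP16}).

\begin{lemm}\label{lemm:blocks}
Every eigenvalue of $\mathsf B$ has absolute value $1$ or $\sqrt2$, and for
$k\ge0$ we have $\|\mathsf B^k\|\le2^{k/2}+k\,2^{(k-1)/2}$.
\end{lemm}

\begin{proof}
Let $(\varphi_i)$ be an orthonormal eigenbasis for $3\Pi\mathsf T$ on the image
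of $\Pi$, with eigenvalues $\lambda_i$. Then
$\langle\varphi_i,\mathsf T\varphi_l\rangle=\delta_{il}\lambda_i/3$, and
$|\lambda_i|<3$. So the spaces
$V_i=\mathrm{span}(\varphi_i,\mathsf T\varphi_i)$ are mutually orthogonal planes.
They are stable under $\Pi$ and $\mathsf T$, and so is the orthogonal complement
of their sum. On this complement we have $\Pi=0$, so that $\mathsf B=-\mathsf T$
is unitary.

On $V_i$ we have
\[
\mathsf B\varphi_i=2\mathsf T\varphi_i,\qquad
\mathsf B\mathsf T\varphi_i=\lambda_i\mathsf T\varphi_i-\varphi_i .
\]
The characteristic polynomial is $z^2-\lambda_iz+2$. By
Proposition~\ref{prop:cubic}, both of its roots have absolute value $\sqrt2$. The
singular values of $\mathsf B$ on $V_i$ are those of $3\Pi-1$, namely $2$ and
$1$. Hence in an orthonormal basis which makes $\mathsf B$ triangular, the
off-diagonal entry has squared absolute value $(4+1)-(2+2)=1$. The $k$-th power
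then has diagonal entries of absolute value $2^{k/2}$, and an off-diagonal entry
of absolute value at most $k\,2^{(k-1)/2}$. This proves the bound.
\end{proof}

We can now prove the central estimate:

\begin{theo}\label{theo:main}
On $L^2_0(G)$, every nonzero eigenvalue of $\mathsf M$ has absolute value $1$ or
$\sqrt2$, and for $\ell\ge1$ we have
\[
\|\mathsf M^\ell\|\le(\ell+1)\,2^{\ell/2}.
\]
\end{theo}

\begin{proof}
Let $\mathsf E=1+R_U$, which commutes with $\mathsf T$. Then
$\mathsf M=\mathsf E\mathsf TR_W$. The four elements $W,UW,WU,UWU$ form the
complement of $\langle U\rangle$ in $H$. Hence
\[
\mathsf ER_W\mathsf E=6\Pi-\mathsf E=(3\Pi-1)\mathsf E .
\]
This gives $\mathsf M\mathsf E=\mathsf B\mathsf E$, and therefore
$\mathsf M^2=\mathsf B\mathsf M$. So every nonzero eigenvalue of $\mathsf M$ is
an eigenvalue of $\mathsf B$. Moreover
$\mathsf M^\ell=\mathsf B^{\ell-1}\mathsf M$ and $\|\mathsf M\|\le2$. By
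Lemma~\ref{lemm:blocks}, we obtain
\[
\|\mathsf M^\ell\|\le(\sqrt2+\ell-1)\,2^{\ell/2}.\qedhere
\]
\end{proof}

\section{Applications}

It remains to deduce the other theorems of the introduction.

\subsection{Equidistribution}

\begin{proof}[Proof of Theorem~\ref{theo:I}]
The claim about eigenvalues is contained in Theorem~\ref{theo:main}. Let
$\varphi$ be the indicator function of the identity minus $1/|G|$. Then
$\varphi\in L^2_0(G)$, $\|\varphi\|\le1$, and
\[
(\mathsf M^\ell\varphi)(g)=N(\ell,g^{-1})-2^\ell/|G|.
\]
So the inequality also follows from Theorem~\ref{theo:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:II}]
We have $2^{3n-1}\le|G|<2^{3n}$. Words of length $\ell$ have at most $2^\ell$
distinct hashes, which gives the lower bound. By the Cauchy--Schwarz inequality
and Theorem~\ref{theo:I}, we have
\[
\delta(\ell)=\frac12\sum_{g\in G}
\Bigl|\frac{N(\ell,g)}{2^\ell}-\frac1{|G|}\Bigr|
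\le\frac12|G|^{1/2}(\ell+1)2^{-\ell/2},
\]
which gives the upper bound. Theorem~\ref{theo:I} also shows that
\[
N(\ell,g)>2^{\ell-3n}-(\ell+1)2^{\ell/2}
\]
for every $g$. The right side is nonnegative when
$\ell\ge6n+2\log_2(\ell+1)$.
\end{proof}

\begin{rema}
The undirected Cayley graphs also form a family of expanders. Indeed,
Theorem~\ref{theo:main} gives $\|2^{-6}\mathsf M^6\|\le7/8$. So for every
$\varphi\in L^2_0(G)$, some word of length $6$ moves $\varphi$ by at least
$\|\varphi\|/8$. It follows that one of the two generators moves it by at least
$\|\varphi\|/48$.
\end{rema}

\subsection{Preimages and collisions}

To remove inverses from a product, we use palindromes as in \cite{GIMS11, PQ11}.

\begin{lemm}\label{lemm:inverse}
One can compute in polynomial time words of length $4n+3$ whose hashes are
$M_0^{-1}$ and $M_1^{-1}$.
\end{lemm}

\begin{proof}
We apply Lemma~\ref{lemm:fiber} and then Lemma~\ref{lemm:euclid} with $x=P$. This
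gives a word $w$ of length $n$ such that the upper left entry of $X=M(w)$ is $P$.
Let $v=X^\top e_1$. Since $M_i=W+(t+i)e_1e_1^\top$, equation
\eqref{eq:symplectic} shows that
\[
M(\bar w0w1)=(W+t\,vv^\top)\bigl(W+(t+1)e_1e_1^\top\bigr).
\]
We have $\tr(W^2)=v^\top Wv=e_1^\top We_1=0$. So the trace of this matrix is
$s(v^\top e_1)^2=sP^2$. By the Cayley--Hamilton theorem, its square is the
identity modulo $P$.

We have found a word of length $4n+4$ which contains both letters and has trivial
hash. Its cyclic rotations also have trivial hash. We rotate it so that it begins
with the letter $i$, and delete that letter to obtain a word for $M_i^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:IV}]
We write $g$ as in Corollary~\ref{coro:product}. This requires at most three
applications of Proposition~\ref{prop:lift}. If $X_a$ is the hash of $w$, then
$X_a^{-1}\equiv WM(\bar w)W$ by \eqref{eq:symplectic}. So $g$ is a product of the
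hashes of at most five words of length $n+m$, and of a bounded number of copies
of $U$ and $W$. By \eqref{eq:generators} and Lemma~\ref{lemm:inverse}, each of
$U$ and $W$ is the hash of a computable word of length $O(n)$. Since $m=O(n)$,
the concatenation of all these words has length $O(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:V}]
Let $\rho=M(u)M(w)^{-1}$. Distinct words give distinct elements of $\Gamma$, so
$\rho=1+PY$ for a nonzero $Y\in\Mat_2(A)$. The parity condition gives
$c(\rho)=0$. Hence
\[
0=\nabla\rho=sP'Y+P\,\nabla Y .
\]
Since $sP'$ is coprime to $P$, the matrix $Y$ is divisible by $P$. Thus $P^4$
divides
\[
\det(\rho+1)=\det\rho+\tr\,\rho+1=\tr\,\rho .
\]
On the other hand, $\rho+1$ is a nonzero element of the division algebra $D$, so
its determinant is nonzero. We conclude that $\deg\tr\,\rho\ge4n$. The entries of
$\rho$ have degree at most $|u|+|w|$, and the theorem follows.
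\end{proof}

\begin{thebibliography}{GIMS11}

\bibitem[BB26]{BB26} O.~Becker and E.~Breuillard.
Uniform expansion in finite groups of Lie type. arXiv:2608.00755, 2026.

\bibitem[BG08]{BG08} J.~Bourgain and A.~Gamburd.
Uniform expansion bounds for Cayley graphs of $\SL_2(\bF_p)$.
\emph{Ann. of Math.} 167 (2008), 625--642.

\bibitem[BR17]{BR17} A.~I.~Badulescu and P.~Roche.
Global Jacquet--Langlands correspondence for division algebras in
characteristic $p$. \emph{Int. Math. Res. Not.} (2017), 2172--2206.

\bibitem[Bra16]{Bra16} H.~Bradford.
Expansion, random walks and sieving in $\SL_2(\bF_p[t])$.
\emph{Israel J. Math.} 215 (2016), 559--582.

\bibitem[BS77]{BS77} L.~E.~Baum and M.~M.~Sweet.
Badly approximable power series in characteristic $2$.
\emph{Ann. of Math.} 105 (1977), 573--580.

\bibitem[Din11]{Din11} O.~Dinai.
Growth in $\SL_2$ over finite fields.
\emph{J. Group Theory} 14 (2011), 273--297.

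\bibitem[Dri88]{Dri88} V.~G.~Drinfeld.
The proof of Petersson's conjecture for $\mathrm{GL}(2)$ over a global field of
characteristic $p$. \emph{Funct. Anal. Appl.} 22 (1988), 28--43.

\bibitem[GIMS11]{GIMS11} M.~Grassl, I.~Ili\'c, S.~Magliveras, and R.~Steinwandt.
Cryptanalysis of the Tillich--Z\'emor hash function.
\emph{J. Cryptology} 24 (2011), 148--156.

\bibitem[Hin19]{Hin19} R.~Hines.
Badly approximable numbers over imaginary quadratic fields.
\emph{Acta Arith.} 190 (2019), 101--125.

\bibitem[JL70]{JL70} H.~Jacquet and R.~P.~Langlands.
\emph{Automorphic forms on $\mathrm{GL}(2)$}.
Lecture Notes in Math. 114, Springer, 1970.

\bibitem[LP16]{LP16} E.~Lubetzky and Y.~Peres.
Cutoff on all Ramanujan graphs.
\emph{Geom. Funct. Anal.} 26 (2016), 1190--1216.

\bibitem[LPS88]{LPS88} A.~Lubotzky, R.~Phillips, and P.~Sarnak.
Ramanujan graphs. \emph{Combinatorica} 8 (1988), 261--277.

\bibitem[Mor94]{Mor94} M.~Morgenstern.
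Existence and explicit constructions of $q+1$ regular Ramanujan graphs for every
prime power $q$. \emph{J. Combin. Theory Ser. B} 62 (1994), 44--62.

\bibitem[MS87]{MS87} J.~P.~Mesirov and M.~M.~Sweet.
Continued fraction expansions of rational expressions with irreducible
denominators in characteristic $2$.
\emph{J. Number Theory} 27 (1987), 144--148.

\bibitem[Par20]{Par20} O.~Parzanchevski.
Ramanujan graphs and digraphs. In \emph{Analysis and geometry on graphs and
manifolds}, Cambridge Univ. Press, 2020.

\bibitem[PQ11]{PQ11} C.~Petit and J.-J.~Quisquater.
Preimages for the Tillich--Z\'emor hash function. In \emph{Selected Areas in
Cryptography 2010}, Lecture Notes in Comput. Sci. 6544, Springer, 2011, 282--301.

\bibitem[PQ13]{PQ13} C.~Petit and J.-J.~Quisquater.
Rubik's for cryptographers.
\emph{Notices Amer. Math. Soc.} 60 (2013), 733--739.

\bibitem[Ros02]{Ros02} M.~Rosen.
\emph{Number theory in function fields}. Grad. Texts in Math. 210, Springer, 2002.

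\bibitem[Ser80]{Ser80} J.-P.~Serre. \emph{Trees}. Springer, 1980.

\bibitem[TZ94]{TZ94} J.-P.~Tillich and G.~Z\'emor.
Hashing with $\SL_2$. In \emph{Advances in Cryptology, CRYPTO '94},
Lecture Notes in Comput. Sci. 839, Springer, 1994, 40--49.

\end{thebibliography}
\end{document}
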